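\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Dinf}{\mathcal{D}^{\infty}}
\newcommand{\dom}[1]{\mathcal{D}(#1)}
\newcommand{\gcal}{\mathscr{G}}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\newcommand{\Zp}{\mathbb{Z}_{+}}

\title[The moment property without hyponormality]
{A short proof that the moment property does not imply hyponormality
for composition operators on one-circuit graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel recently proved that the
directed graph formed by a circuit of length $p\Ge2$ and one infinite
branch carries a non-hyponormal composition operator generating
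Stieltjes moment sequences. Their proof rests on the Krein and
Friedrichs measures of an indeterminate moment problem. We show that
it is enough to number the vertices $0,1,2,\ldots$ and to give the
vertex $k$ the mass $6^{k(k-p)}$. The verification uses only the
Cauchy--Schwarz inequality, diagonal dominance and Stieltjes'
existence theorem. The same computation yields a noninjective
composition operator generating Stieltjes moment sequences.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}\label{subsec:intro}
This note concerns the gap between subnormality and the \emph{moment
property}. An operator $A$ in a complex Hilbert space has this
property, or \emph{generates Stieltjes moment sequences}, if the
intersection $\Dinf(A)$ of the domains $\dom{A^n}$ of its powers is
dense and, for each $f\in\Dinf(A)$, the numbers $\|A^nf\|^2$, $n\Ge0$,
form a Stieltjes moment sequence. By Lambert's theorem \cite{Lam76}
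(see also \cite{SS89}), there is no gap for bounded operators.
Unbounded composition operators that have the moment property without
being hyponormal were constructed in \cite{JJS12}, on a directed tree
with infinite branching, and in \cite{BJJS17}, on the graph
$\gcal_{2,0}$ with one loop and two infinite branches.

Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite{BJJS26} have now
settled the case of the graphs $\gcal_{1,\kappa}$, in which a single
infinite branch leaves a circuit of length $\kappa+1$. The vertex set
$X_{1,\kappa}$ and the symbol $\phi_{1,\kappa}$ are described in
Subsection~\ref{subsec:graphs}. They showed that the moment property
forces subnormality if $\kappa=0$. Their main result, which we reprove
here, says that this fails for all other $\kappa$.

\begin{thm}[{\cite[Theorem~1.1]{BJJS26}}]\label{main}
Let $\kappa\Ge1$ be an integer and let $\phi=\phi_{1,\kappa}$. Then
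$X_{1,\kappa}$ carries a discrete measure $\mu$ for which the
composition operator $C_\phi$ in $L^2(\mu)$
\begin{enumerate}
\item[\textup{(i)}] generates Stieltjes moment sequences,
\item[\textup{(ii)}] is not hyponormal, and hence is not subnormal.
\end{enumerate}
\end{thm}

Our proof is given in Section~\ref{sec:main}. In
Section~\ref{sec:inj} we reuse it to recover the same authors' answer
to the injectivity problem \cite[Problem~3.3.6]{BJJS17}.

\begin{thm}[{\cite[Theorem~1.3]{BJJS26}}]\label{noninj}
Some composition operator over a discrete measure space generates
Stieltjes moment sequences and has a nonzero kernel.
\end{thm}

The only earlier proof of Theorem~\ref{main} known to us is that of
\cite{BJJS26}. It starts from an indeterminate Stieltjes moment
sequence and uses the structure of the supports of its Krein and
Friedrichs measures. Affine transformations and a limiting argument
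turn these into a Stieltjes moment sequence whose $(\kappa+1)$-step
differences again form such a sequence. This sequence is then realized
on the graph by means of recurrences for the iterated Radon--Nikodym
derivatives, and a representing measure is constructed at each vertex.

We replace these steps by the inequality
\begin{equation}\label{para}
3\|Af\|^2\Le\|f\|\,\|A^2f\|,\quad f\in\Dinf(A),
\end{equation}
a strong form of paranormality. It involves only $A$ and $A^2$, yet it
makes the whole sequence $\{\|A^nf\|^2\}_{n=0}^\infty$ a Stieltjes
moment sequence, because the associated Hankel matrices are diagonally
dominant after rescaling. A unilateral weighted shift with rapidly
increasing weights satisfies \eqref{para} with room to spare. The edge
that closes the circuit is a rank-one perturbation of such a shift,
and we choose the weights so that this perturbation preserves
\eqref{para} and destroys hyponormality. In contrast to \cite{BJJS26},
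we obtain $\mu$ in closed form but do not exhibit representing
measures.

The scalar fact behind this, Lemma~\ref{convex}, is not new. Boas
\cite{Boas39} showed that sequences of sufficiently rapid growth are
Stieltjes moment sequences. For positive sequences, the condition
$c\,a_{n+1}^2\Le a_na_{n+2}$, with $c$ slightly larger than $4$, is due
to Bisgaard and Sasv\'ari \cite{BS97} for the Hamburger problem and to
Bisgaard \cite{Bis98} for the Stieltjes problem. Katkova and
Vishnyakova \cite{KV06} found the optimal constant $c=4$. We take
$c=9$, for which a complete proof fits in a few lines. The estimate
\eqref{offdiag} in that proof is a case of a lemma of Craven and
Csordas \cite{CC98}, and Lemma~\ref{hypo}, which we also prove, is a
weak form of \cite[Proposition~3.1.2]{BJJS17}. What this note adds is
the reduction of the moment property to \eqref{para} and the choice of
the masses.

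\subsection{Moment sequences}
Let $\Zp=\{0,1,2,\ldots\}$. We call a real sequence
$\{a_n\}_{n=0}^\infty$ a \emph{Stieltjes moment sequence} if
$a_n=\int_{[0,\infty)}t^n\,\mathrm{d}\nu(t)$ for some positive Borel
measure $\nu$ and all $n\in\Zp$ (with $0^0=1$). From moment theory we
need only Stieltjes' existence theorem
\cite[Theorem~6.2.5]{BCR84}: \emph{a real sequence
$\{a_n\}_{n=0}^\infty$ is a Stieltjes moment sequence if and only if
the matrices $[a_{i+j}]_{i,j=0}^N$ and $[a_{i+j+1}]_{i,j=0}^N$ are
positive semidefinite for all $N\in\Zp$.}

\begin{lem}\label{convex}
If $a_n\Ge0$ and $9a_{n+1}^2\Le a_na_{n+2}$ for all $n\in\Zp$, then
$\{a_n\}_{n=0}^\infty$ is a Stieltjes moment sequence.
\end{lem}

\begin{proof}
By assumption, $a_{n+1}$ vanishes whenever $a_n$ or $a_{n+2}$ does. So
if some term is zero, then $a_n=0$ for all $n\Ge1$, and the point mass
$a_0$ at the origin represents the sequence. Otherwise, the assumption
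says that $n\mapsto\log(3^{-n^2}a_n)$ is convex. Comparing its values
at $2i$, at $2j$ and at the midpoint $i+j$, we get
\begin{equation}\label{offdiag}
a_{i+j}\Le3^{-(i-j)^2}\sqrt{a_{2i}a_{2j}}
\Le3^{-|i-j|}\sqrt{a_{2i}a_{2j}},\quad i,j\in\Zp.
\end{equation}
Given real $\lambda_0,\ldots,\lambda_N$, put
$u_i=|\lambda_i|\sqrt{a_{2i}}$. Since $u_iu_j\Le(u_i^2+u_j^2)/2$,
\begin{equation*}
\sum_{i,j}a_{i+j}\lambda_i\lambda_j
\Ge\sum_iu_i^2-\sum_{i\ne j}3^{-|i-j|}u_iu_j
\Ge\Bigl(1-2\sum_{m=1}^\infty3^{-m}\Bigr)\sum_iu_i^2=0.
\end{equation*}
The same applies to $\{a_{n+1}\}_{n=0}^\infty$, which also satisfies
the assumption. Stieltjes' theorem finishes the proof.
\end{proof}

\subsection{Moment property for composition operators}
A \emph{discrete measure} $\mu$ on a countable set $X$ is given by
point masses $\mu(x)\in(0,\infty)$, $x\in X$. For $\phi\colon X\to X$,
the \emph{composition operator} $C_\phi$ sends $f$ to $f\circ\phi$, and
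its domain consists of all $f\in L^2(\mu)$ with
$f\circ\phi\in L^2(\mu)$. We write $\chi_x$ for the characteristic
function of $\{x\}$ and put
\begin{equation*}
\mu_n(x)=\mu\bigl(\{y\in X\colon\phi^n(y)=x\}\bigr),
\quad x\in X,\ n\in\Zp.
\end{equation*}
Grouping the points $y\in X$ by the value of $\phi^n(y)$ gives
\begin{equation}\label{norm}
\|C_\phi^nf\|^2=\sum_{x\in X}|f(x)|^2\mu_n(x),\quad f\in\dom{C_\phi^n}.
\end{equation}

\begin{prop}\label{test}
Let $\mu$ be a discrete measure on $X$ and let $\phi\colon X\to X$
have finite fibers $\phi^{-1}(\{x\})$. If
\begin{equation}\label{local}
9\mu_1(x)^2\Le\mu(x)\mu_2(x),\quad x\in X,
\end{equation}
then $C_\phi$ generates Stieltjes moment sequences.
\end{prop}

\begin{proof}
The finitely supported functions form a dense subspace which $C_\phi$
maps into itself, so $\Dinf(C_\phi)$ is dense. For
$f\in\Dinf(C_\phi)$, formulas \eqref{norm} and \eqref{local} and the
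Cauchy--Schwarz inequality give
\begin{equation*}
3\|C_\phi f\|^2\Le\sum_{x\in X}|f(x)|^2\sqrt{\mu(x)\mu_2(x)}
\Le\|f\|\,\|C_\phi^2f\|.
\end{equation*}
Replacing $f$ by $C_\phi^nf$ and squaring, we see that
Lemma~\ref{convex} applies to $a_n=\|C_\phi^nf\|^2$.
\end{proof}

\subsection{One-circuit directed graphs}\label{subsec:graphs}
Let $\kappa\in\Zp$. In the notation of \cite{BJJS17,BJJS26}, the set
$X_{1,\kappa}$ consists of the distinct points
\begin{equation*}
x_0,\ x_1,\ \ldots,\ x_\kappa,\ x_{1,1},\ x_{1,2},\ x_{1,3},\ \ldots.
\end{equation*}
The map $\phi_{1,\kappa}$ sends $x_0$ to $x_\kappa$ and every other
point to its predecessor in this list, and $\gcal_{1,\kappa}$ is the
directed graph with edges $(\phi_{1,\kappa}(y),y)$,
$y\in X_{1,\kappa}$. We identify each point with its position in the
list, so that
\begin{equation}\label{symbol}
X_{1,\kappa}=\Zp,\qquad\phi_{1,\kappa}(0)=\kappa,\qquad
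\phi_{1,\kappa}(k+1)=k\quad(k\in\Zp).
\end{equation}

\subsection{Hyponormality}
A densely defined operator $A$ is \emph{hyponormal} if each
$f\in\dom{A}$ lies in $\dom{A^*}$ and satisfies $\|A^*f\|\Le\|Af\|$. As
is well known, this holds whenever $A$ is \emph{subnormal}, that is,
extends to a normal operator in a possibly larger Hilbert space.

\begin{lem}\label{hypo}
Let $\mu$ be a discrete measure on $X$ and let $\phi\colon X\to X$
have finite fibers. If $C_\phi$ is hyponormal, then
$\mu(y)^2\Le\mu(\phi(y))\,\mu_1(y)$ for all $y\in X$.
\end{lem}

\begin{proof}
Both $\chi_y$ and $\chi_{\phi(y)}$ belong to $\dom{C_\phi}$, and
\begin{equation*}
\mu(y)=\langle C_\phi\chi_{\phi(y)},\chi_y\rangle
=\langle\chi_{\phi(y)},C_\phi^*\chi_y\rangle
\Le\|\chi_{\phi(y)}\|\,\|C_\phi\chi_y\|.
\end{equation*}
Now square and use \eqref{norm}.
\end{proof}

\subsection{AI Disclosure}
This note was written by an AI language model. The results and ideas
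it borrows are credited in Subsection~\ref{subsec:intro}.

\section{The moment property without hyponormality on
$\gcal_{1,\kappa}$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the labeling \eqref{symbol} and write $p=\kappa+1$.

\medskip

{\sc Step 1}. {\em The measure}.

Set
\begin{equation*}
\mu(k)=6^{k(k-p)},\quad k\in\Zp.
\end{equation*}
Then $\mu(0)=\mu(p)=1$, $\mu(1)=\mu(\kappa)=6^{-\kappa}$, and
$\mu(k)\mu(k+2)=36\mu(k+1)^2$ for all $k\in\Zp$.

\medskip

{\sc Step 2}. {\em The moment property}.

The fiber of $\phi$ over $k\ne\kappa$ is $\{k+1\}$. The fiber over
$\kappa$ consists of the points $0$ and $\kappa+1=p$, which have equal
masses. In both cases $\mu_1(k)\Le2\mu(k+1)$. Moreover,
$\mu_2(k)\Ge\mu(k+2)$, because $\phi^2(k+2)=k$. Hence
\begin{equation}\label{check}
9\mu_1(k)^2\Le36\mu(k+1)^2=\mu(k)\mu(k+2)\Le\mu(k)\mu_2(k),
\quad k\in\Zp,
\end{equation}
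and Proposition~\ref{test} gives (i).

\medskip

{\sc Step 3}. {\em Non-hyponormality}.

As $\kappa\Ge1$, the fiber over $0$ is $\{1\}$. Therefore
\begin{equation*}
\mu(\phi(0))\,\mu_1(0)=\mu(\kappa)\mu(1)=6^{-2\kappa}<1=\mu(0)^2,
\end{equation*}
and Lemma~\ref{hypo} gives (ii).
\end{proof}

\begin{remark}
The same two tests give a counterexample on $\gcal_{2,0}$, whose
existence was first shown in \cite[Theorem~5.5.2]{BJJS17}. Here the
vertices are $x_0$ and $x_{i,j}$ with $i\in\{1,2\}$ and $j\Ge1$, and
$\phi(x_0)=\phi(x_{i,1})=x_0$, $\phi(x_{i,j+1})=x_{i,j}$. Take
\begin{equation*}
\mu(x_0)=1,\qquad\mu(x_{1,j})=3^{(j-1)(j-3)},\qquad
\mu(x_{2,j})=9^{j(j-1)}.
\end{equation*}
The ratio $\mu\mu_2/\mu_1^2$ equals $9$ on the first branch and $81$
on the second, while $\mu_1(x_0)=3$ and
$\mu_2(x_0)\Ge\mu(x_{2,2})=81$. Thus \eqref{local} holds. The
inequality of Lemma~\ref{hypo} fails at $y=x_{1,1}$, where it reads
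$1\Le1/3$.
\end{remark}

\section{The moment property without injectivity}\label{sec:inj}

\begin{proof}[Proof of Theorem~\ref{noninj}]
We keep the graph used in \cite{BJJS26}, namely $\gcal_{1,0}$ with a
leaf $z$ attached to the loop. Let $X=\Zp\cup\{z\}$ and set
\begin{equation*}
\phi(z)=\phi(0)=0,\quad\phi(k+1)=k,\quad
\mu(z)=1,\quad\mu(k)=6^{k^2}\qquad(k\in\Zp).
\end{equation*}
Then $\mu_1(0)=8\Le2\mu(1)$ and $\mu_1(k)=\mu(k+1)$ for $k\Ge1$, so
\eqref{check} holds as before. The fiber over $z$ is empty, so
$\mu_1(z)=0$ and \eqref{local} holds at $z$ as well. By
Proposition~\ref{test}, $C_\phi$ generates Stieltjes moment sequences.
Finally, $C_\phi\chi_z=0$, whereas $\|\chi_z\|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR84}
C.~Berg, J.~P.~R. Christensen, and P.~Ressel,
\emph{Harmonic Analysis on Semigroups}, Springer, Berlin, 1984.

\bibitem{Bis98}
T.~M. Bisgaard, \emph{Stieltjes moment sequences and positive definite
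matrix sequences}, Proc. Amer. Math. Soc. \textbf{126} (1998),
3227--3237.

\bibitem{BS97}
T.~M. Bisgaard and Z.~Sasv\'ari, \emph{On the positive definiteness of
certain functions}, Math. Nachr. \textbf{186} (1997), 81--99.

\bibitem{Boas39}
R.~P. Boas, Jr., \emph{The Stieltjes moment problem for functions of
bounded variation}, Bull. Amer. Math. Soc. \textbf{45} (1939),
399--404.

\bibitem{BJJS17}
P.~Budzy\'nski, Z.~J. Jab{\l}o\'nski, I.~B. Jung, and J.~Stochel,
\emph{Subnormality of unbounded composition operators over one-circuit
directed graphs: Exotic examples}, Adv. Math. \textbf{310} (2017),
484--556.

\bibitem{BJJS26}
P.~Budzy\'nski, Z.~J. Jab{\l}o\'nski, I.~B. Jung, and J.~Stochel,
\emph{Solutions to the ``moment property implies subnormality'' and
injectivity problems for composition operators on one-circuit graphs},
preprint, arXiv:2609.31173 (2026).

\bibitem{CC98}
T.~Craven and G.~Csordas, \emph{A sufficient condition for strict total
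positivity of a matrix}, Linear Multilinear Algebra \textbf{45} (1998),
19--34.

\bibitem{JJS12}
Z.~J. Jab{\l}o\'nski, I.~B. Jung, and J.~Stochel,
\emph{A non-hyponormal operator generating Stieltjes moment sequences},
J. Funct. Anal. \textbf{262} (2012), 3946--3980.

\bibitem{KV06}
O.~M. Katkova and A.~M. Vishnyakova, \emph{On sufficient conditions for
the total positivity and for the multiple positivity of matrices},
Linear Algebra Appl. \textbf{416} (2006), 1083--1097;
arXiv:math/0504183.

\bibitem{Lam76}
A.~Lambert, \emph{Subnormality and weighted shifts},
J. London Math. Soc. (2) \textbf{14} (1976), 476--480.

\bibitem{SS89}
J.~Stochel and F.~H. Szafraniec, \emph{On normal extensions of
unbounded operators. II}, Acta Sci. Math. (Szeged) \textbf{53} (1989),
153--177.

\end{thebibliography}
\end{document}
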